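\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ara}{\operatorname{ara}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\pd}{\operatorname{pd}}
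\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\begin{document}

\title[Arithmetical rank and unions of complete intersections]{Faltings' Bound and the Arithmetical Rank of Unions of Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in an $n$-dimensional affine variety over an infinite field, a finite union of closed sets, each defined by $b$ equations, is defined by $n+1-\lfloor (n-1)/b\rfloor$ equations. This number does not depend on the number of sets, and it exceeds Faltings' bound for the cohomological dimension by only one. In particular, it applies to every subspace arrangement. We also show that the complement of such a union has an affine stratification whose length matches Faltings' bound exactly.
\end{abstract}

\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\textbf{MSC Classes:} 14M10, 13D45, 14N20.}
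\footnotetext{\textbf{Key Words:} Arithmetical rank, cohomological dimension, subspace arrangements, affine stratifications.}}

\section{Introduction}

The least number of equations that define an algebraic set, its arithmetical rank, has been studied since the nineteenth century. Kronecker \cite{Kro} showed that $n+1$ equations suffice in dimension $n$. Eisenbud and Evans \cite{EE} and Storch \cite{Sto} lowered this number to $n$ for subsets of $\A^n$. In positive characteristic, $n-1$ equations suffice for curves in $\A^n$, by Cowsik and Nori \cite{CN}, and for all algebraic sets without isolated points, by Lyubeznik \cite{Lyu92}.

The cohomological obstructions suggest that sets of small codimension need far fewer equations. Faltings \cite{Fal} proved that an ideal $I$ of a polynomial ring in $n$ variables, all of whose minimal primes have height at most $b$, satisfies
\begin{equation}\label{EqFaltings}
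\cd(I)\leq n-\fl{\frac{n-1}{b}}.
\end{equation}
Lyubeznik showed that this inequality is sharp \cite{Lyu85}, and that its analogue holds in \'etale cohomology \cite{Lyu93}. The same numbers appear in the theory of $q$-complete manifolds \cite{DF}. This leads to the following question, which goes back to the work of Lyubeznik (see \cite{Lyu88} and the survey \cite{Lyu89}).

\begin{question}\label{Question}
Suppose that every component of $V\subseteq\A^n$ has codimension at most $b$. Can $V$ be defined by $n-\fl{(n-1)/b}$ equations?
\end{question}

Lyubeznik \cite{Lyu88} obtained a bound of this shape for monomial ideals, that is, for unions of coordinate subspaces. For a union of $m$ arbitrary linear subspaces, the method of Schmitt and Vogel \cite{SV} gives $m(b-1)+1$ equations, but this grows with $m$. The cohomological dimensions of subspace arrangements have been studied recently \cite{TV}. To our knowledge, however, no bound below $n-1$ that is independent of $m$ was known for their arithmetical rank.

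Our first main theorem answers Question \ref{Question}, up to one equation, for all unions of set-theoretic complete intersections. The ambient variety may be singular or reducible, and the characteristic is arbitrary.

\begin{theoremx}[see Theorem \ref{ThmAra}]\label{MainA}
Let $A$ be a finitely generated algebra of dimension at most $n$ over an infinite field, where $n\geq 1$, and let $b\geq 2$. If $I_1,\ldots,I_m$ are ideals of $A$ with $\ara(I_i)\leq b$ for every $i$, then
$$\ara(I_1\cap\cdots\cap I_m)\leq n+1-\fl{\frac{n-1}{b}}.$$
\end{theoremx}

Thus, Kronecker's bound improves by exactly the amount that \eqref{EqFaltings} predicts. We deduce Theorem \ref{MainA} from our second main theorem, in which the number of equations is optimal for all $n$ and $b$ (see Example \ref{ExSharp}).

\begin{theoremx}[see Theorem \ref{ThmAffine}]\label{MainB}
Under the hypotheses of Theorem \ref{MainA}, set $I=I_1\cap\cdots\cap I_m$ and $r=n-1-\fl{(n-1)/b}$. There exist $f_1,\ldots,f_r\in I$ such that $V(f_1,\ldots,f_r)\setminus V(I)$ is affine.
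\end{theoremx}

The equations in Theorem \ref{MainB} come in blocks of size $b-1$. Each block is multilinear in powers of the generators of $I_1,\ldots,I_m$, with exponents of very different sizes. By Cramer's rule, a block produces regular functions on $V(f_1,\ldots,f_r)\setminus V(I)$. One of these functions has a pole along a given valuation unless a determinant vanishes or the exponents are tied (see Lemma \ref{LemPole}). Each of these two accidents costs one dimension, so a block of $b-1$ equations accounts for $b$ dimensions. Equations of Fermat type have been combined with Cramer's rule before, to obtain positivity of cotangent bundles \cite{BD}, and our count of ties is in the spirit of the Bieri--Groves theorem \cite{BG}. Two more equations then remove the affine set that is left (see Proposition \ref{PropTwo}).

In the final section we apply these results to subspace arrangements. For linearly general arrangements with many subspaces, they determine the arithmetical rank up to one.

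We do not settle Question \ref{Question} in full. Our method needs each piece of $V$ to be defined by $b$ equations, so it gives nothing new for an irreducible $V$. Moreover, although the extra equation in Theorem \ref{MainA} is necessary for some rings $A$ (see Example \ref{ExElliptic}), we do not know whether it is ever necessary in a polynomial ring.

\section{Background}

In this section we fix notation and collect the facts that we need. Throughout, $K$ is an infinite field and $[k]=\{1,\ldots,k\}$.

\subsection{Arithmetical rank and cohomological dimension}

\begin{definition}
Let $I$ be an ideal of a Noetherian ring $A$. The \emph{arithmetical rank} $\ara(I)$ is the least $s$ such that $\sqrt{I}=\sqrt{(f_1,\ldots,f_s)}$ for some $f_1,\ldots,f_s\in I$. The \emph{cohomological dimension} $\cd(I)$ is the largest $i$ such that $H^i_I(A)\neq 0$.
\end{definition}

The \v{C}ech complex gives $\cd(I)\leq\ara(I)$. We also use the following variant.

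\begin{remark}\label{RemCd}
Suppose that $J=(f_1,\ldots,f_r)\subseteq I$ and that $V(J)\setminus V(I)$ is affine. Then $H^p_I(M)=0$ for $p\geq 2$ and every $J$-torsion module $M$. The spectral sequence $H^p_I(H^s_J(A))\Rightarrow H^{p+s}_I(A)$ now shows that $\cd(I)\leq r+1$.
\end{remark}

\subsection{Valuations and alterations}\label{SubVal}

For the rest of this section, and in Subsections \ref{SubWeights} and \ref{SubAffine}, $A$ is a finitely generated $K$-algebra of dimension at most $n$, where $n\geq 1$, and $b\geq 2$. We fix ideals
$$I_i=(g_{i1},\ldots,g_{ib})\subseteq A\qquad (i\in[m]),$$
and we set
$$I=I_1\cap\cdots\cap I_m,\qquad X=\Spec A,\qquad V=V(I),\qquad P=(\PP^{b-1}_K)^m.$$
The homogeneous coordinates on the $i$-th factor of $P$ are $t_{i1},\ldots,t_{ib}$. We also set
$$q=\fl{\frac{n-1}{b}}\qquad\hbox{and}\qquad r=n-1-q.$$

\begin{definition}
A \emph{test map} is a ring homomorphism $\varphi\colon A\to R$ to a valuation ring $R$ such that $\varphi(I)R$ is neither zero nor the unit ideal.
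\end{definition}

Let $\varphi$ be a test map, and let $v$ be the valuation of $R$, written additively. Each ideal $\varphi(I_i)R$ is generated by a nonzero element $\gamma_i$. We set $u_i=v(\gamma_i)$. The $u_i$ are nonnegative, and at least one of them is positive. We write
\begin{equation}\label{EqTheta}
\varphi(g_{ik})=\gamma_i\theta_{ik},\qquad \theta_{ik}\in R.
\end{equation}
For every $i$, some $\theta_{ik}$ is a unit. Hence the $\theta_{ik}$ define a morphism $\Spec R\to P$.

\begin{definition}
The \emph{direction} of $\varphi$, denoted by $p(\varphi)\in P$, is the image of the closed point of $\Spec R$ under this morphism.
\end{definition}

Replacing $R$ by a valuation ring that dominates it changes neither $p(\varphi)$ nor the inequalities among integer combinations of the $u_i$.

We control all test maps at once by means of the following theorem.

\begin{theorem}[{\cite[Theorem 4.1]{dJ}}]\label{ThmdJ}
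Let $Y$ be an integral separated scheme of finite type over a field, and let $Y_0\subsetneq Y$ be closed. There is a proper, surjective, generically finite morphism $\widetilde{Y}\to Y$ such that $\widetilde{Y}$ is regular and integral, and the preimage of $Y_0$ is the support of a strict normal crossings divisor.
\end{theorem}

\section{Equations for unions of complete intersections}

In this section we prove Theorems \ref{MainA} and \ref{MainB}.

\subsection{Weights and ties}\label{SubWeights}

We begin by choosing the exponents that appear in our equations.

\begin{definition}
A \emph{weight} is a vector $\mu\in\ZZ_{>0}^m$. Given a test map $\varphi$, we say that $i\in[m]$ is \emph{dominant} for $\mu$ if
$$\mu_iu_i>(b-1)\sum_{l\neq i}\mu_lu_l.$$
We say that $\mu$ is \emph{tied} at $\varphi$ if no index is dominant.
\end{definition}

The next result says that, for suitable weights, each tie lowers by one the dimension of the set of possible directions.

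\begin{proposition}\label{PropTies}
There exist weights $\mu^{(1)},\ldots,\mu^{(q)}$ and a finite set $\mathcal{Z}$ of pairs $(Z,c)$, where $c\geq 1$ and $Z\subseteq P$ is closed of dimension at most $n-c$, with the following property. For every test map $\varphi$ there is $(Z,c)\in\mathcal{Z}$ such that $p(\varphi)\in Z$ and at most $c-1$ of the weights $\mu^{(a)}$ are tied at $\varphi$.
\end{proposition}

\begin{proof}
For each irreducible component of $X$ that is not contained in $V$, we take its reduced structure, blow up $I_1\cdots I_m$, and apply Theorem \ref{ThmdJ} to the preimage of $V$. Let $\widetilde{X}$ be the disjoint union of the resulting schemes. It is regular of dimension at most $n$, the ideals $I_i\cO_{\widetilde{X}}$ are invertible, and the preimage of $V$ is the support of a strict normal crossings divisor $D$. The $g_{ik}$ define a morphism $\rho\colon\widetilde{X}\to P$.

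For every set of $c\geq 1$ components of $D$ with nonempty intersection, let $Z$ be the closure of the image of this intersection under $\rho$. Then $\dim Z\leq n-c$. Let $\mathcal{Z}$ be the set of these pairs $(Z,c)$.

Let $e\geq 1$ bound the order of vanishing of every $I_i$ along every component of $D$. We set $C=bmne$, fix an integer $N>C^q$, and define
$$\mu^{(a)}_i=N^{\,2^{(a-1)m+i}}\qquad(a\in[q],\ i\in[m]).$$

Let $\varphi\colon A\to R$ be a test map. It factors through a component of $X$ that is not contained in $V$. Since $\widetilde{X}$ contains a proper surjective cover of this component, we may enlarge $R$ so that $\varphi$ lifts to $\Spec R\to\widetilde{X}$. The image $z$ of the closed point lies on $c\geq 1$ components of $D$. If $(Z,c)$ is the corresponding pair, then $p(\varphi)=\rho(z)\in Z$.

Let $\xi_1,\ldots,\xi_c$ be local equations of these components at $z$. Each $I_i\cO_{\widetilde{X},z}$ is generated by a monomial $\prod_s\xi_s^{e_{is}}$ with $0\leq e_{is}\leq e$, and every $\xi_s$ divides one of these monomials. Hence $\xi_s$ has a finite positive value $\tau_s$ in $R$, and $u_i=\sum_se_{is}\tau_s$. If $u_i>0$, we choose $s(i)$ so that $\tau_{s(i)}$ is maximal among the $\tau_s$ with $e_{is}>0$. Since $c\leq n$, we have
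\begin{equation}\label{EqCompare}
\tau_{s(i)}\leq u_i\leq ne\,\tau_{s(i)}.
\end{equation}

Suppose that $\mu=\mu^{(a)}$ is tied at $\varphi$. Choose $i$ with $\mu_iu_i$ maximal, so that $u_i>0$. Since $i$ is not dominant, there is $l\neq i$ with
$$\mu_lu_l\leq\mu_iu_i\leq bm\,\mu_lu_l.$$
In particular, $u_l>0$. By \eqref{EqCompare},
\begin{equation}\label{EqTie}
\mu_i\tau_{s(i)}\leq C\mu_l\tau_{s(l)}\qquad\hbox{and}\qquad\mu_l\tau_{s(l)}\leq C\mu_i\tau_{s(i)}.
\end{equation}
We form a multigraph on $[c]$ that has one edge $\{s(i),s(l)\}$ for each tied weight.

If $c$ or more weights are tied, then this multigraph has a cycle, possibly a loop or a pair of parallel edges. Its edges come from distinct $a_1,\ldots,a_k\in[q]$. Let $i_j\neq l_j$ be the indices chosen for $a_j$. Since \eqref{EqTie} is symmetric, we may order them so that $s(l_j)=s(i_{j+1})$, with $j$ taken modulo $k$. Applying \eqref{EqTie} around the cycle in both directions, and using $\tau_{s(i_1)}>0$, we obtain
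$$C^{-k}\leq\prod_{j=1}^k\frac{\mu^{(a_j)}_{i_j}}{\mu^{(a_j)}_{l_j}}\leq C^k.$$
The $2k$ pairs $(a_j,i_j)$ and $(a_j,l_j)$ are distinct. By the uniqueness of binary expansions, the product is $N^d$ for a nonzero integer $d$. This contradicts $N>C^q\geq C^k$.
\end{proof}

\subsection{An affine residual set}\label{SubAffine}

We fix weights and a set $\mathcal{Z}$ as in Proposition \ref{PropTies}. Given a weight $\mu$ and a family of scalars $\lambda=(\lambda_\kappa)$, indexed by the maps $\kappa\colon[m]\to[b]$, we define
$$F_{\mu,\lambda}=\sum_{\kappa}\lambda_\kappa\prod_{i=1}^m t_{i\kappa(i)}^{\,\mu_i}.$$
This is a form of multidegree $\mu$ on $P$. We consider the following forms, each with its own family of scalars:
\begin{enumerate}
\item for each $a\in[q]$, a \emph{block} of $b-1$ forms $F_{a,1},\ldots,F_{a,b-1}$ of weight $\mu^{(a)}$;
\item $n-1-qb$ further forms of weight $(1,\ldots,1)$.
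\end{enumerate}
There are $q(b-1)+n-1-qb=r$ forms in total, which we also denote by $F_1,\ldots,F_r$. Substituting $g_{ik}$ for $t_{ik}$ in them gives elements $f_1,\ldots,f_r\in I$.

Fix $a\in[q]$ and $i\in[m]$, and write $\mu=\mu^{(a)}$. The forms of the $a$-th block are linear in $t_{i1}^{\mu_i},\ldots,t_{ib}^{\mu_i}$. Explicitly,
\begin{equation}\label{EqMatrix}
\begin{pmatrix}F_{a,1}\\ \vdots\\ F_{a,b-1}\end{pmatrix}
=M_{a,i}\begin{pmatrix}t_{i1}^{\mu_i}\\ \vdots\\ t_{ib}^{\mu_i}\end{pmatrix},
\qquad
(M_{a,i})_{jk}=\sum_{\kappa(i)=k}\lambda^{a,j}_\kappa\prod_{l\neq i}t_{l\kappa(l)}^{\,\mu_l},
\end{equation}
where $\lambda^{a,j}$ is the family of scalars of $F_{a,j}$. All entries of the $(b-1)\times b$ matrix $M_{a,i}$ have the same multidegree, so its rank at a point of $P$ is well defined.

\begin{definition}
Let $(Z,c)\in\mathcal{Z}$, let $S\subseteq[q]$ satisfy $|S|\geq q-c+1$, and let $\iota\colon S\to[m]$ be a map. We denote by $\Sigma(Z,S,\iota)$ the set of points of $Z$ at which $F_1,\ldots,F_r$ vanish and $M_{a,\iota(a)}$ has rank at most $b-2$ for every $a\in S$. We denote by $\Sigma$ the union of these finitely many closed sets.
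\end{definition}

\begin{lemma}\label{LemFinite}
The scalars can be chosen in $K$ so that $\Sigma$ is a finite set of closed points.
\end{lemma}

\begin{proof}
We work over an algebraic closure $\overline{K}$. Let $\Lambda$ be the affine space of all choices of scalars. Fix $(Z,c)$, $S$ and $\iota$, and fix homogeneous coordinates $(z_{ik})$ of a closed point $z$ of $Z_{\overline{K}}$. We compute the codimension of the set of choices for which $z\in\Sigma(Z,S,\iota)$.

For each $i$, some $z_{ik}$ is nonzero. Therefore, the vanishing of one form $F_j$ at $z$ is a nontrivial linear condition on its scalars. Now let $a\in S$, and put $i=\iota(a)$ and $\mu=\mu^{(a)}$. Different entries of $M_{a,i}(z)$ depend on disjoint sets of scalars, and each entry is a nonzero linear function of them. Thus, $M_{a,i}(z)$ is a surjective linear function of the scalars of the $a$-th block. By \eqref{EqMatrix}, the block vanishes at $z$ if and only if $M_{a,i}(z)$ kills the nonzero vector $y=(z_{ik}^{\mu_i})_k$. The matrices that kill $y$ form a subspace of codimension $b-1$. They are the linear maps $\overline{K}^b/\overline{K}y\to\overline{K}^{b-1}$, and those of rank at most $b-2$ form a hypersurface in this subspace. Hence, a block in $S$ imposes $b$ conditions instead of $b-1$.

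Since different blocks have independent scalars, the codimension in $\Lambda$ is
$$r+|S|\geq(n-1-q)+(q-c+1)=n-c\geq\dim Z.$$
It follows that the incidence set in $Z_{\overline{K}}\times\Lambda$ has dimension at most $\dim\Lambda$. Its fibers over a dense open subset of $\Lambda$ are then finite. The intersection of these finitely many open sets has a $K$-point, because $K$ is infinite.
\end{proof}

We fix scalars as in Lemma \ref{LemFinite}, and set
$$B=A/\sqrt{(f_1,\ldots,f_r)},\qquad Y=\Spec B,\qquad W=Y\setminus V.$$
Let $a\in[q]$, $i\in[m]$ and $\mu=\mu^{(a)}$. Let $\delta_k$ be $(-1)^k$ times the maximal minor of $M_{a,i}$ that omits the $k$-th column, and let $y_k=g_{ik}^{\mu_i}$. By \eqref{EqMatrix}, the matrix $M_{a,i}(g)$ kills $(y_1,\ldots,y_b)$ over $B$. Cramer's rule gives
$$\delta_k(g)\,y_l=\delta_l(g)\,y_k\quad\hbox{in }B\qquad(k,l\in[b]).$$
The $y_k$ have no common zero on $W$. Therefore, the fractions $\delta_k(g)/y_k$ glue to a regular function $h_{a,i}$ on $W$, and
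\begin{equation}\label{Eqh}
\delta_k(g)=h_{a,i}\,y_k\qquad\hbox{for every }k\in[b].
\end{equation}

If a test map $\varphi\colon A\to R$ factors through $B$, then the generic point of $\Spec R$ maps to $W$. In this case, $h_{a,i}$ determines an element $\varphi(h_{a,i})$ of the fraction field of $R$.

\begin{lemma}\label{LemPole}
Let $\varphi\colon A\to R$ be a test map that factors through $B$. If $p(\varphi)\notin\Sigma$, then $\varphi(h_{a,i})\notin R$ for some $a$ and $i$.
\end{lemma}

\begin{proof}
We use the notation in \eqref{EqTheta}. If $F_j$ has weight $\mu$, then
$$0=\varphi(f_j)=\Big(\prod_i\gamma_i^{\mu_i}\Big)F_j(\theta).$$
Hence $F_j(\theta)=0$, and so $F_1,\ldots,F_r$ vanish at $p(\varphi)$.

Let $(Z,c)$ be given by Proposition \ref{PropTies}, and let $S$ be the set of $a\in[q]$ such that $\mu^{(a)}$ is not tied at $\varphi$. Then $|S|\geq q-c+1$. For $a\in S$, let $\iota(a)$ be a dominant index for $\mu^{(a)}$. We have $p(\varphi)\in Z$ and $p(\varphi)\notin\Sigma(Z,S,\iota)$. Thus, there is $a\in S$ such that $M_{a,i}$ has rank $b-1$ at $p(\varphi)$, where $i=\iota(a)$. In other words, one of the minors $\delta_k(\theta)$ of $M_{a,i}(\theta)$ is a unit of $R$.

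Write $\mu=\mu^{(a)}$. Each $\delta_k$ has degree $(b-1)\mu_l$ in the $l$-th group of variables for $l\neq i$, and it does not involve the $i$-th group. Therefore,
$$\min_kv\big(\varphi(\delta_k(g))\big)=(b-1)\sum_{l\neq i}\mu_lu_l\qquad\hbox{and}\qquad\min_kv\big(\varphi(y_k)\big)=\mu_iu_i.$$
By \eqref{Eqh} and the dominance of $i$,
$$v\big(\varphi(h_{a,i})\big)=(b-1)\sum_{l\neq i}\mu_lu_l-\mu_iu_i<0.\qedhere$$
\end{proof}

We are ready to prove Theorem \ref{MainB}. The functions $h_{a,i}$ need not give a closed embedding of $W$, but they leave only finitely many directions at the boundary, and this is enough.

\begin{theorem}\label{ThmAffine}
Let $A$ be a finitely generated $K$-algebra of dimension at most $n$, where $n\geq1$, and let $b\geq 2$. Let $I_1,\ldots,I_m$ be ideals with $\ara(I_i)\leq b$, and let $I$ be their intersection. If $r=n-1-\fl{(n-1)/b}$, then there exist $f_1,\ldots,f_r\in I$ such that $V(f_1,\ldots,f_r)\setminus V(I)$ is affine.
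\end{theorem}

\begin{proof}
We replace each $I_i$ by a subideal with the same radical that is generated by $b$ elements. We are then in the setting of Subsection \ref{SubVal}, and we show that the scheme $W$ constructed above is affine.

Let $Y'=Y\times\A^{qm}$. The functions $h_{a,i}$, together with the morphism $W\to P$ defined by the $g_{ik}$, give an immersion
$$W\longrightarrow Y'\times P.$$
Let $\overline{W}$ be the closure of its image, with the reduced structure. The image is a graph, so it is closed in $W\times\A^{qm}\times P$. Hence, $W$ is the complement in $\overline{W}$ of the preimage of $V$.

We claim that every point $w\in\overline{W}$ over $V$ projects to a point of $\Sigma$. Let $W_0$ be an irreducible component of $\overline{W}$ that contains $w$. Its generic point lies in $W$. Choose a valuation ring $R$ of the function field of $W_0$ that dominates $\cO_{W_0,w}$. The induced map $\varphi\colon A\to R$ is a test map, it factors through $B$, and $p(\varphi)$ is the projection of $w$ to $P$. The $h_{a,i}$ extend to $\overline{W}$ as the coordinates of $\A^{qm}$, so $\varphi(h_{a,i})\in R$ for all $a$ and $i$. The claim follows from Lemma \ref{LemPole}.

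The morphism $\overline{W}\to Y'$ is proper. It is injective on $W$, and its fibers over points above $V$ are finite by the claim and Lemma \ref{LemFinite}. Therefore it is finite, and $\overline{W}$ is affine.

Finally, the relations $g_{ik}t_{il}=g_{il}t_{ik}$ hold on $W$, and so on $\overline{W}$. For $\kappa\colon[m]\to[b]$, let $O_\kappa\subseteq\overline{W}$ be the open set where $t_{i\kappa(i)}\neq0$ for all $i$. On $O_\kappa$, the ideal $I_i$ is generated by $g_{i\kappa(i)}$. Thus, $W\cap O_\kappa$ is the locus where the single function $\prod_ig_{i\kappa(i)}$ does not vanish. Since the sets $O_\kappa$ cover $\overline{W}$, the inclusion $W\to\overline{W}$ is an affine morphism. We conclude that $W$ is affine.
\end{proof}

\subsection{Removing an affine residual set}

It remains to pass from Theorem \ref{MainB} to Theorem \ref{MainA}. We include a proof of the statement that we need, since we do not know a reference for it.

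\begin{proposition}\label{PropTwo}
Let $J$ be an ideal of a Noetherian ring $B$. If $W=\Spec B\setminus V(J)$ is affine, then $\ara(J)\leq2$.
\end{proposition}

\begin{proof}
Let $T=\Gamma(W,\cO_W)$, and let $J_N$ be the image of $J^N$ in $T$. For $f\in J$ we have $T_f=B_f$. Since $J$ is finitely generated, for each $x\in T$ there is $d$ such that $xJ_d$ lies in the image of $B$. Then $xJ_{d+N}\subseteq J_N$ for every $N$. It follows that the additive subgroups $J_N$ are a basis of neighborhoods of zero for a ring topology on $T$, which need not be Hausdorff.

Let $\Omega\subseteq T^2$ be the closure of the set of pairs that generate the unit ideal of $T$. For $d\in T$ and $e\geq1$, the maps that send $(x,y)$ to
$$(x+dy,y),\qquad(x,y+dx),\qquad(x^e,y),\qquad(x,y^e)$$
are continuous and preserve this set of pairs. Hence they preserve $\Omega$. Letting $e\to\infty$ in the last map, we obtain
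\begin{equation}\label{EqLimit}
(x,y)\in\Omega\ \hbox{ and }\ y\in J_1\quad\Longrightarrow\quad(x,0)\in\Omega.
\end{equation}

Since $W$ is affine, $JT=T$. Write $1=\sum_{j=1}^kc_jx_j$ with $c_j\in T$ and $x_j\in J_1$, and set
$$w_j=1-\sum_{l\leq j}c_lx_l\qquad(0\leq j\leq k).$$
We prove by induction on $j$ that $(\gamma,0)\in\Omega$ for some multiple $\gamma$ of $w_j$. For $j=0$ we take $\gamma=1$. Suppose that $j\geq1$ and that $(\gamma,0)\in\Omega$ with $\gamma=dw_{j-1}$. Choose $N\geq1$ such that $y=\gamma x_j^N\in J_1$. Then $\Omega$ contains, successively,
$$(\gamma,y),\qquad(\gamma^{N+1},y),\qquad(\gamma',y),$$
where
$$\gamma'=\gamma^{N+1}-(dc_j)^Ny=\gamma d^N\big(w_{j-1}^N-(c_jx_j)^N\big).$$
The element $\gamma'$ is a multiple of $w_{j-1}-c_jx_j=w_j$, and $(\gamma',0)\in\Omega$ by \eqref{EqLimit}. This completes the induction.

Since $w_k=0$, we have $(0,0)\in\Omega$. The neighborhood $J_1\times J_1$ of this point must contain a pair that generates the unit ideal of $T$. This pair lifts to two elements of $J$ with no common zero on $W$, and they generate $J$ up to radical.
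\end{proof}

\begin{theorem}\label{ThmAra}
Let $A$ be a finitely generated $K$-algebra of dimension at most $n$, where $n\geq1$, and let $b\geq2$. If $I_1,\ldots,I_m$ are ideals with $\ara(I_i)\leq b$, then
$$\ara(I_1\cap\cdots\cap I_m)\leq n+1-\fl{\frac{n-1}{b}}.$$
\end{theorem}

\begin{proof}
Let $I$ be the intersection, and take $f_1,\ldots,f_r$ as in Theorem \ref{ThmAffine}. By Proposition \ref{PropTwo}, the image of $I$ in $A/\sqrt{(f_1,\ldots,f_r)}$ is generated up to radical by two elements. Hence, $\ara(I)\leq r+2$.
\end{proof}

\begin{example}\label{ExElliptic}
The bound of Theorem \ref{ThmAra} cannot be lowered by one for all rings. Let $A$ be the coordinate ring of a complex elliptic curve minus its origin, and let $\m$ be the ideal of a point of infinite order. No power of $\m$ is principal, so $\ara(\m)=2$. This is the value of the bound for $n=1$ and $b=2$.
\end{example}

\section{Subspace arrangements}

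In this section we specialize to polynomial rings, and compare our bounds with the cohomological dimension. An affine subspace of codimension at most $b$ is defined by $b$ equations, so Theorem \ref{ThmAra} has the following consequence.

\begin{corollary}\label{CorArr}
Let $b\geq2$. Every finite union of affine subspaces of codimension at most $b$ in $\A^n_K$ is defined by $n+1-\fl{(n-1)/b}$ equations.
\end{corollary}

The next example shows that Theorem \ref{ThmAffine} is optimal, and that Corollary \ref{CorArr} is within one of being optimal, for all $n$ and $b$. It is of the type considered in \cite{Lyu85}.

\begin{example}\label{ExSharp}
Let $A=K[x_1,\ldots,x_n]$ and $q=\fl{(n-1)/b}$. Divide the variables into $q$ sets of size $b$ and one set of size $n-qb$, which lies between $1$ and $b$. Let $I_1,\ldots,I_{q+1}$ be the ideals that these sets generate, and let $I$ be their intersection. The minimal free resolution of $I$ is the tensor product of those of the $I_i$, so $\pd(A/I)=n-q$. Since $I$ is a squarefree monomial ideal, $\cd(I)=\pd(A/I)$ by \cite{Lyu84}. Thus $\ara(I)\geq n-q$. By Remark \ref{RemCd}, fewer than $n-1-q$ elements of $I$ cannot leave an affine residual set.
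\end{example}

An arrangement of linear subspaces of codimension $b$ in $\A^n$ is \emph{linearly general} if any $k$ of them meet in codimension $\min\{n,kb\}$.

\begin{corollary}
Suppose that $K$ is algebraically closed and $2\leq b<n$. Let $I$ be the ideal of a linearly general arrangement of $m$ subspaces of codimension $b$ in $\A^n_K$, where $mb\geq n$. Then
$$n-\fl{\frac{n-1}{b}}=\cd(I)\leq\ara(I)\leq\cd(I)+1.$$
\end{corollary}

\begin{proof}
Under these hypotheses, the complement of the arrangement has quasi-coherent cohomological dimension $n-\lceil n/b\rceil$. This is proved in \cite[Section 3]{TV}, following work of Pascoe and Witt. Adding one gives the value of $\cd(I)$. The upper bound is Corollary \ref{CorArr}.
\end{proof}

\begin{example}
Any finite union of subspaces of codimension three in $\A^{100}_{\mathbb{C}}$ is defined by $68$ equations. A linearly general arrangement of $34$ or more such subspaces needs at least $67$.
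\end{example}

We end with a projective statement. Following Roth and Vakil \cite{RV}, an \emph{affine stratification of length at most $r$} of a scheme $U$ is given by closed subsets
$$U=U_0\supseteq U_1\supseteq\cdots\supseteq U_{r+1}=\varnothing$$
such that every $U_j\setminus U_{j+1}$ is affine. If one exists, then $U$ has quasi-coherent cohomological dimension at most $r$ \cite{RV}.

\begin{corollary}
Let $b\geq2$, and let $V\subseteq\PP^N_K$ be a finite union of closed sets, each defined by $b$ forms of positive degree. Then $\PP^N_K\setminus V$ has an affine stratification of length at most $N-\fl{N/b}$.
\end{corollary}

\begin{proof}
After taking powers, we may assume that the forms $g_{i1},\ldots,g_{ib}$ that define the $i$-th set have the same degree. We apply the construction of Subsection \ref{SubAffine} to $K[x_0,\ldots,x_N]$, with $n=N+1$. It gives $r=N-\fl{N/b}$ homogeneous polynomials $f_1,\ldots,f_r$. For $0\leq j\leq r$, let $U_j$ be the zero set of $f_1,\ldots,f_j$ in $\PP^N_K\setminus V$.

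For $j<r$, the set $U_j\setminus U_{j+1}$ is closed in the affine scheme where $f_{j+1}\neq0$. The punctured cone $W$ over $U_r$ is affine by the proof of Theorem \ref{ThmAffine}. The cohomology of a quasi-coherent sheaf on $U_r$ is a direct summand of the cohomology of its pullback to $W$. Hence $U_r$ is affine by Serre's criterion.
\end{proof}

This length is optimal, because there are such unions whose complement has cohomological dimension $N-\fl{N/b}$ \cite{Lyu85}.

\begin{thebibliography}{Lyu93}

\bibitem[BD18]{BD}
D.~Brotbek and L.~Darondeau, \emph{Complete intersection varieties with ample cotangent bundles}, Invent. Math. \textbf{212} (2018), 913--940.

\bibitem[BG84]{BG}
R.~Bieri and J.~R.~J.~Groves, \emph{The geometry of the set of characters induced by valuations}, J. Reine Angew. Math. \textbf{347} (1984), 168--195.

\bibitem[CN78]{CN}
R.~C.~Cowsik and M.~V.~Nori, \emph{Affine curves in characteristic $p$ are set theoretic complete intersections}, Invent. Math. \textbf{45} (1978), 111--114.

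\bibitem[DF85]{DF}
K.~Diederich and J.~E.~Forn{\ae}ss, \emph{Smoothing $q$-convex functions and vanishing theorems}, Invent. Math. \textbf{82} (1985), 291--305.

\bibitem[dJ96]{dJ}
A.~J.~de~Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{83} (1996), 51--93.

\bibitem[EE73]{EE}
D.~Eisenbud and E.~G.~Evans, Jr., \emph{Every algebraic set in $n$-space is the intersection of $n$ hypersurfaces}, Invent. Math. \textbf{19} (1973), 107--112.

\bibitem[Fal80]{Fal}
G.~Faltings, \emph{\"Uber lokale Kohomologiegruppen hoher Ordnung}, J. Reine Angew. Math. \textbf{313} (1980), 43--51.

\bibitem[Kro82]{Kro}
L.~Kronecker, \emph{Grundz\"uge einer arithmetischen Theorie der algebraischen Gr\"ossen}, J. Reine Angew. Math. \textbf{92} (1882), 1--122.

\bibitem[Lyu84]{Lyu84}
G.~Lyubeznik, \emph{On the local cohomology modules $H^i_{\mathfrak a}(R)$ for ideals $\mathfrak a$ generated by monomials in an $R$-sequence}, Complete Intersections (Acireale, 1983), Lecture Notes in Math. 1092, Springer, 1984, 214--220.

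\bibitem[Lyu85]{Lyu85}
G.~Lyubeznik, \emph{Some algebraic sets of high local cohomological dimension in projective space}, Proc. Amer. Math. Soc. \textbf{95} (1985), 9--10.

\bibitem[Lyu88]{Lyu88}
G.~Lyubeznik, \emph{On the arithmetical rank of monomial ideals}, J. Algebra \textbf{112} (1988), 86--89.

\bibitem[Lyu89]{Lyu89}
G.~Lyubeznik, \emph{A survey of problems and results on the number of defining equations}, Commutative Algebra (Berkeley, 1987), Math. Sci. Res. Inst. Publ. 15, Springer, 1989, 375--390.

\bibitem[Lyu92]{Lyu92}
G.~Lyubeznik, \emph{The number of defining equations of affine algebraic sets}, Amer. J. Math. \textbf{114} (1992), 413--463.

\bibitem[Lyu93]{Lyu93}
G.~Lyubeznik, \emph{\'Etale cohomological dimension of algebraic varieties}, Ann. of Math. (2) \textbf{137} (1993), 71--128.

\bibitem[RV04]{RV}
M.~Roth and R.~Vakil, \emph{The affine stratification number and the moduli space of curves}, Algebraic Structures and Moduli Spaces, CRM Proc. Lecture Notes 38, Amer. Math. Soc., 2004, 213--227.

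\bibitem[Sto72]{Sto}
U.~Storch, \emph{Bemerkung zu einem Satz von M.~Kneser}, Arch. Math. \textbf{23} (1972), 403--404.

\bibitem[SV79]{SV}
T.~Schmitt and W.~Vogel, \emph{Note on set-theoretic intersections of subvarieties of projective space}, Math. Ann. \textbf{245} (1979), 247--253.

\bibitem[TV26]{TV}
M.~C.~Tsakiris and M.~Varbaro, \emph{\'Etale and quasicoherent cohomological dimensions of subspace arrangements}, arXiv:2606.20448 (2026).

\end{thebibliography}

\end{document}
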